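\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\forces}{\Vdash}
\newcommand{\name}[1]{{\underset{\sim}{#1}}}
\newcommand{\can}{2^{\omega}}
\newcommand{\iso}{[\omega]^{\omega}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bH}{{\bf H}}
\newcommand{\BA}{{\bf BA}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
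\newcommand{\cU}{{\mathcal U}}

\begin{document}

\title{How easily is sweetness lost?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ros{\l}anowski and Shelah proved that topological sweetness passes to
quotients over a Cohen real, but may be lost in a quotient over a random
real. We give a short proof of this theorem, deriving the random case from
the zero--one law. We also obtain their two theorems on the abundance of
sweet forcing notions from a single density argument.
\end{abstract}

\maketitle

\section{Introduction}
Sweetness is the chain condition that Shelah \cite[\S 7]{Sh} isolated in
order to amalgamate forcing notions without collapsing cardinals. A
topological version is due to Stern \cite{St}, and a version suited to
iterations is due to Ros{\l}anowski and Shelah \cite{RS04}. Since an
amalgamation is built from quotients, one wants to know whether quotients
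inherit sweetness. The answer found in \cite[4.7, 4.9, 4.10]{RS06} is that
{\em topological sweetness is inherited by quotients over a Cohen real, but
not always by quotients over a random real}. The same paper shows
\cite[3.9, 3.14]{RS06} that a ccc forcing notion with fewer than
$2^{2^{\aleph_0}}$ reals in its extension cannot add generic filters for all
sweet forcing notions. Here we reprove these results in full. We know of no
earlier proofs other than those of \cite{RS06}.

The main simplification concerns random reals (Theorem \ref{random} and
Corollary \ref{ranquot}). The plan comes from \cite[4.9]{RS06}: attach a
large closed set $Z_x$ to each old real $x$, and find a convergent sequence
of these sets with no bounded subsequence. There a name for the sequence is
built in the ground model. This takes clopen approximations to Boolean
values, a density point for outer measure, partitions that split several
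error sets evenly, and two Borel--Cantelli arguments with matching numerical
estimates. We work in the extension, where none of this is needed. By the
zero--one law, a suitable random real can be matched, on a far away block of
coordinates, by an old real from each of the relevant neighbourhoods. A bound
for a subsequence would then put this random real in an old null set.

The other two simplifications are more modest. For Cohen reals (Theorem
\ref{cohen}) we keep the diagonalization behind \cite[4.7]{RS06}, but turn it
into a statement about closures of upward closed sets. This statement replaces
both the neighbourhood lemma \cite[4.2.3]{RS04} and the bookkeeping of
possible values of names. For the abundance results (Theorem \ref{many}) we
take the test trees and the counting of ultrafilters from \cite[3.9]{RS06},
and a category argument from \cite[3.12, 3.14]{RS06}. Once the test trees are
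allowed a stem, the ultrafilter can be read from the generic tree by
inclusion alone. So we need neither translation invariance nor the analysis
of tails of generic trees in \cite[3.8(2), 3.14.1, 3.14.2]{RS06}.

Section 2 deals with abundance and Section 3 with quotients. They can be read
independently, and no earlier result on sweetness is assumed in either.

\subsection{Notation}
General references are Jech \cite{J} and Bartoszy\'nski and Judah \cite{BJ}.
\begin{enumerate}
\item As in \cite{RS06}, $p\leq q$ means that {\em $q$ is stronger than $p$}.
Names carry a tilde below, and $\BA(\bbP)$ is the Boolean completion of
$\bbP$.
\item Let $\bH:\omega\to\omega\setminus 2$. An {\em $\bH$--tree} is a
nonempty set $T\subseteq\bigcup_n\prod_{i<n}\bH(i)$ which is closed under
initial segments and has no maximal node. We write $\lh(\nu)$ for the length
of a node, $T(n)$ for the set of nodes of length $n$, and $[T]$ for the set of
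branches. Note that $T(n)$ determines all lower levels.
\item The space $\can$ carries the usual product measure $\mu$ and addition
modulo $2$. A {\em non-null} set need not be measurable.
\item We read $\exists^\infty$ as ``for infinitely many'' and
$\forall^\infty$ as ``for all but finitely many''.
\end{enumerate}

\subsection{Three kinds of sweetness}
Section 3 uses only the first of the following definitions.

\begin{definition}[Stern {\cite[1.2]{St}}]
\label{top}
Let $\cO$ be a countable basis for a topology on a forcing notion $\bbP$. We
call $(\bbP,\cO)$ a {\em model of topological sweetness}, and $\bbP$ {\em
topologically sweet}, if
\begin{enumerate}
\item[(i)] the weakest condition is isolated, and
\item[(ii)] whenever $p_n\to p$ and $p\leq q$, every neighbourhood of $q$
contains some $r\geq q$ such that $(\exists^\infty n)(p_n\leq r)$.
\end{enumerate}
\end{definition}

\begin{definition}[Shelah {\cite[7.2]{Sh}}]
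\label{sweet}
A forcing notion is {\em sweet} if it carries equivalence relations
$E_0\supseteq E_1\supseteq\cdots$, each with countably many classes, such that
all classes are directed and
\begin{enumerate}
\item[(i)] if $p_i\,E_i\,p_\omega$ for all $i<\omega$, then for each $n$ the
set $\{p_i:n\leq i\leq\omega\}$ has an upper bound in $[p_\omega]_{E_n}$,
\item[(ii)] if $p\leq q$ and $n<\omega$, then for some $k$ each member of
$[p]_{E_k}$ has an upper bound in $[q]_{E_n}$.
\end{enumerate}
\end{definition}

\begin{definition}[Ros{\l}anowski and Shelah {\cite[4.2.1]{RS04}}]
\label{iter}
A forcing notion is {\em iterably sweet} if it has a topology with a
countable basis $\cO$, closed under finite intersections, such that each
$U\in\cO$ is directed, is downward closed, and contains an upper bound of
$\{p_n:n\leq\omega\}$ whenever this set lies in $U$ and $p_n\to p_\omega$.
\end{definition}

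\section{Many sweet forcing notions}
We first recall the construction of \cite[\S 2]{RS06} and check that it
yields sweet forcing notions.

\begin{definition}[See {\cite[2.2, 2.3]{RS06}}]
\label{sw}
A family $\cT$ of $\bH$--trees is {\em sw--closed} if
\begin{enumerate}
\item[(a)] every $\bH$--tree included in a member of $\cT$ is in $\cT$,
\item[(b)] the union of two members of $\cT$ is in $\cT$,
\item[(c)] $\bigcup_{n\leq\omega}T_n\in\cT$ whenever all $T_n$ ($n\leq\omega$)
are in $\cT$ and $T_n(n)=T_\omega(n)$ for $n<\omega$.
\end{enumerate}
The forcing notion $\bbQ^\cT$ consists of the pairs
$p=(N^p,T^p)\in\omega\times\cT$, with
\[p\leq q\quad\iff\quad N^p\leq N^q,\quad T^p\subseteq T^q\quad\mbox{and}\quad
T^p(N^p)=T^q(N^p).\]
\end{definition}

\begin{proposition}[See {\cite[2.4]{RS06}}]
\label{issweet}
If $\cT$ is sw--closed, then $\bbQ^\cT$ is sweet and iterably sweet.
\end{proposition}

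\begin{proof}
As in \cite{RS06}, let $p\,E_n\,q$ mean that $N^p=N^q$ and that $T^p,T^q$
agree at level $N^p+n$. Unions of trees give directedness and
\ref{sweet}(i). For \ref{sweet}(ii) take $k=N^q+n$, and bound
$p'\in[p]_{E_k}$ by $(N^q,T^q\cup T^{p'})$.

For iterable sweetness, let $\cO$ consist of the finite intersections of the
sets
\[U(p,m)=\{q:N^q\leq N^p,\ T^q(N^q)=T^p(N^q),\ T^q(m)\subseteq T^p(m)\},\]
where $m\geq N^p$. There are countably many of these, they are downward
closed, and $p\in U(p,m)$. If some conditions $q_j$ lie in $U(p,m)$ and
$\bigcup_jT^{q_j}\in\cT$, then $(\max_jN^{q_j},\bigcup_jT^{q_j})$ is their
upper bound in $U(p,m)$. This bound does not depend on $p,m$. Hence members of
$\cO$ are directed, and it remains to see that
$\bigcup_{j\leq\omega}T^{q_j}\in\cT$ when $q_j\to q_\omega$. Put
$T_\omega=T^{q_\omega}$ and choose $0=j_0<j_1<\cdots$ so that
$T^{q_j}(n)\subseteq T_\omega(n)$ for $j\geq j_n$. Now apply \ref{sw}(c) to
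$T_n=T_\omega\cup\bigcup\{T^{q_j}:j_n\leq j<j_{n+1}\}$.
\end{proof}

\begin{definition}[See {\cite[3.7, 3.13]{RS06}}]
\label{families}
Let $\cA,\cB\subseteq\iso$ be nonempty.
\begin{enumerate}
\item Fix $\bH$ and $g\in\omega^\omega$ with $0<g(i)<\bH(i)$ for all $i$. An
$\bH$--tree $T$ is {\em $B$--narrow on $[n,m)$} if there are sets
$w_i\subseteq\bH(i)$ with $|w_i|\leq g(i)$ and
\[(\forall\eta\in T(m))(\exists i\in B\cap[n,m))(\eta(i)\in w_i).\]
We put $T\in\cT(\cB)$ if for all $B\in\cB$ and $n<\omega$ there is $m>n$ such
that $T$ is $B$--narrow on $[n,m)$.
\item Let $\bH$ be constantly $2$. Then $\cT_\cA$ is the least sw--closed
family containing each tree whose splitting levels all lie in a single member
of $\cA$.
\end{enumerate}
\end{definition}

The family $\cT(\cB)$ is sw--closed too. Clause (a) is clear. If $T$ is
$B$--narrow on $[n,m)$ and $T'$ is $B$--narrow on $[m,m')$, then $T\cup T'$ is
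$B$--narrow on $[n,m')$; this gives (b). In (c), if $T_\omega$ is $B$--narrow
on $[n,m)$, then so is $\bigcup_{m\leq k\leq\omega}T_k$, and the finitely many
other trees are added as in (b).

For $A\subseteq\omega$ and a node $\nu$, let $S_{A,\nu}$ be the $\bH$--tree
whose branches are all the extensions of $\nu$ that vanish on
$A\setminus\lh(\nu)$.

\begin{lemma}
\label{test}
Let $\cU$ be a nonprincipal ultrafilter on $\omega$, and let $\cT$ be either
$\cT(\cU)$ or $\cT_{\iso\setminus\cU}$. Then $S_{A,\nu}\in\cT$ if and only if
$A\in\cU$.
\end{lemma}

\begin{proof}
Write $S=S_{A,\nu}$, and consider first $\cT=\cT(\cU)$. If $A\in\cU$, then
$A\cap B$ is infinite for every $B\in\cU$, so the sets $w_i=\{0\}$ witness
$S\in\cT$. If $A\notin\cU$, then $B=\omega\setminus A\in\cU$. Since
$g(i)<\bH(i)$, the tree $S$ is not $B$--narrow on any interval
$[\lh(\nu),m)$.

Now let $\cT=\cT_{\iso\setminus\cU}$. If $A\in\cU$, then $\omega\setminus A$
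is included in an infinite set outside $\cU$, so $S$ is one of the generators
of $\cT$. Suppose $A\notin\cU$, and let $\cM$ be the family of trees $T$ with
$[T]\cap[S]$ meager in $[S]$. This family is sw--closed. Indeed, in
\ref{sw}(c) a branch of the union that is outside $T_\omega$ at level $m$ is a
branch of some $T_n$ with $n<m$. Also, $\cM$ contains every tree $T$ whose
splitting levels lie in a set $B\notin\cU$. For there are infinitely many
levels $i\geq\lh(\nu)$ outside $A\cup B$, and at these every node of $S$ splits
while no node of $T$ does; so $[T]\cap[S]$ is nowhere dense in $[S]$. Thus
$\cT\subseteq\cM$, and $S\notin\cM$ by the Baire category theorem.
\end{proof}

\begin{theorem}[{\cite[3.9, 3.14]{RS06}}]
\label{many}
Let $\kappa<2^{2^{\aleph_0}}$ and let $\bbP$ be a ccc forcing notion which
forces $2^{\aleph_0}=\kappa$. Then for some $\cA,\cB\subseteq\iso$, $\bbP$
forces that neither of the sweet and iterably sweet forcing notions
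$\bbQ^{\cT(\cB)}$, $\bbQ^{\cT_\cA}$ has a generic filter over $\bV$.
\end{theorem}

\begin{proof}
Take $\cU,\cT$ as in \ref{test}. Let $G\subseteq\bbQ^\cT$ be generic over
$\bV$ and put $T_G=\bigcup_{p\in G}T^p$. We claim that for every
$A\subseteq\omega$ from $\bV$,
\[A\in\cU\quad\iff\quad(\exists\nu)(S_{A,\nu}\subseteq T_G).\]
Let $p$ be any condition. If $A\in\cU$ and $\nu\in T^p(N^p)$, then
$(N^p,T^p\cup S_{A,\nu})$ extends $p$. If $A\notin\cU$ and $\nu$ is arbitrary,
then by \ref{test} and \ref{sw}(a) there is $\eta\in S_{A,\nu}\setminus T^p$,
and the extension $(N^p+\lh(\eta),T^p)$ of $p$ keeps $\eta$ out of $T_G$. The
claim follows by density.

So $T_G$ determines $\cU$. In $\bV^\bbP$ there are only $\kappa$ trees, so at
most $\kappa$ old ultrafilters have a generic filter for either of their two
forcing notions. By the ccc, these ultrafilters are forced to lie in one
ground model set of size $\kappa$. There are $2^{2^{\aleph_0}}$ nonprincipal
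ultrafilters on $\omega$ (Posp\'\i\v{s}il; see \cite[7.6]{J}). Take $\cU$
outside that set, and let $\cB=\cU$ and $\cA=\iso\setminus\cU$.
\end{proof}

\section{Quotients over Cohen and random reals}

\begin{definition}
Let $\bbQ$ be a complete subforcing of $\BA(\bbP)$. In $\bV^\bbQ$, the {\em
quotient} $(\bbP:\bbQ)$ is the set of those $p\in\bbP$ which are compatible
with every member of the $\bbQ$--generic filter, ordered as in $\bbP$.
\end{definition}

The Cohen case rests on the following lemma. A bar denotes topological
closure.

\begin{lemma}
\label{closure}
Let $(\bbP,\cO)$ be a model of topological sweetness, and let
$D,D_0,D_1,\ldots$ be upward closed subsets of $\bbP$.
\begin{enumerate}
\item If $p\in\overline{D}$ and $p\leq q$, then every neighbourhood of $q$
contains some $r\in D$ with $r\geq q$.
\item If $p\in\overline{D_n}$ for all $n$, then
$p\in\overline{\bigcap_nD_n}$.
\end{enumerate}
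\end{lemma}

\begin{proof}
(1)\quad Apply \ref{top}(ii) to a sequence from $D$ converging to $p$.
\smallskip

\noindent (2)\quad Let $U_0\supseteq U_1\supseteq\cdots$ be an open
neighbourhood basis at $p$. For each $n$, repeated use of (1) gives
$p\leq r_0\leq\cdots\leq r_n$ with $r_k\in U_n\cap D_k$. Call the last term
$p_n$, so that $p_n\in U_n\cap D_0\cap\cdots\cap D_n$. By \ref{top}(ii), each
neighbourhood of $p$ contains an upper bound of infinitely many $p_n$, and
such a bound lies in every $D_k$.
\end{proof}

\begin{theorem}[{\cite[4.7]{RS06}}]
\label{cohen}
Let $(\bbP,\cO)$ be a model of topological sweetness and let $\bbC$ be a
countable complete subforcing of $\BA(\bbP)$. Then $\bbC$ forces that
$(\bbP:\bbC)$, with the basis $\{U\cap(\bbP:\bbC):U\in\cO\}$, is a model of
topological sweetness.
\end{theorem}

\begin{proof}
Only \ref{top}(ii) needs an argument. Let $p\leq q\in W\in\cO$, and let
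$\eta\in\bbC$ force that $p,q,\name{p}_i\in(\bbP:\bbC)$ and $\name{p}_i\to p$.
By density it suffices to find $r\geq q$ in $W$ and an extension of $\eta$
forcing that $r\in(\bbP:\bbC)$ and $(\exists^\infty i)(\name{p}_i\leq r)$.

For $\nu\geq\eta$ in $\bbC$ and $n<\omega$, consider the upward closed set
\[D_{\nu,n}=\{r\in\bbP:(\exists\nu'\geq\nu)(\exists i\geq n)
(\nu'\forces\name{p}_i\leq r)\}.\]
It meets each neighbourhood of $p$, because some $\nu'\geq\nu$ decides some
$\name{p}_i$, $i\geq n$, to be a particular member of that neighbourhood. By
\ref{closure}(2), $p$ is in the closure of
\[D=\bigcap_{\nu,n}D_{\nu,n}=
\{r\in\bbP:\eta\forces(\exists^\infty i)(\name{p}_i\leq r)\}.\]

The set $D'$ of members of $\bbP$ incompatible with $\eta$ is also upward
closed. Some $q^+\geq q$ is stronger than $\eta$ in $\BA(\bbP)$, and so has no
extension in $D'$. Hence $q\notin\overline{D'}$, by \ref{closure}(1). Another
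use of \ref{closure}(1) gives $r\geq q$ in $D\cap(W\setminus\overline{D'})$.
As $r$ is compatible with $\eta$ and $\bbC$ is a complete subforcing, some
extension of $\eta$ forces $r\in(\bbP:\bbC)$.
\end{proof}

We turn to random reals.

\begin{definition}
The {\em random forcing} $\bbR$ consists of the closed sets $F\subseteq\can$
with $\mu(F)>0$, and the {\em amoeba forcing} $\bbA$ of those with
$\mu(F)>\frac12$. In both, smaller sets are stronger conditions.
\end{definition}

Split $\omega$ into consecutive intervals $I_i$ with $|I_i|=i+3$, and write
$\pi_i(x)=x{\restriction}I_i$. For $x\in\can$ and $A\subseteq\can$ let
\begin{align*}
Z_x&=\{y\in\can:(\forall i)(\pi_i(y)\neq\pi_i(x))\},\\
A^*&=\{y\in\can:(\forall^\infty i)(\pi_i(y)\in\pi_i[A])\}.
\end{align*}
The set $Z_x$ is closed and $\mu(Z_x)\geq1-\sum_i2^{-i-3}=\frac34$, so
$Z_x\in\bbA$. Whatever $A$ is, $A^*$ is a Borel set, coded by the sequence of
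finite sets $\pi_i[A]$.

\begin{lemma}
\label{zeroone}
If $A$ is non-null, then $\mu(A^*)=1$.
\end{lemma}

\begin{proof}
The set $A^*$ is a tail event and includes $A$. Apply Kolmogorov's zero--one
law.
\end{proof}

The next fact is well known; compare \cite[6.3.12]{BJ}.

\begin{lemma}
\label{nonnull}
Let $\rho$ be random over $\bV$. In $\bV[\rho]$, both $X=\can\cap\bV$ and the
set of reals random over $\bV$ are non-null.
\end{lemma}

\begin{proof}
By the Borel reading of names, each null set of $\bV[\rho]$ is included in
$\{x:(\rho,x)\in N\}$ for some Borel null set $N\subseteq\can\times\can$ coded
in $\bV$. Fubini's theorem in $\bV$ gives $x\in X$ such that
$\{t:(t,x)\in N\}$ is null, and then $(\rho,x)\notin N$. So $X$ is non-null.
Hence so is its translate $X+\rho$, which consists of reals random over $\bV$.
\end{proof}

\begin{theorem}[Compare {\cite[4.9]{RS06}}]
\label{random}
Let $\rho$ be random over $\bV$, and work in $\bV[\rho]$. Suppose that $\bbQ$
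is a forcing notion, $h:\bbQ\to\bbR^\bV$ is order preserving, and every member
of $\bbA^\bV$ includes some $h(q)$. Then $\bbQ$ is not topologically sweet.
\end{theorem}

\begin{proof}
Assume that $(\bbQ,\cO)$ is a model of topological sweetness. For each
$x\in X=\can\cap\bV$ choose $q_x\in\bbQ$ with $h(q_x)\subseteq Z_x$, and for
$U\in\cO$ let
\[X_U=\{x\in X:q_x\in U\}.\]
Since $X$ is non-null and $\cO$ is countable, some $x\in X$ belongs to no null
set of the form $X_U$. Take a neighbourhood basis
$U_0\supseteq U_1\supseteq\cdots$ at $q_x$ from $\cO$. Each $X_{U_n}$ is
non-null, so by \ref{zeroone} and \ref{nonnull} there is a real
\[s\in\bigcap_{n<\omega}(X_{U_n})^*\]
which is random over $\bV$. For every $n$ choose $i_n\geq n$ and
$x_n\in X_{U_n}$ with $\pi_{i_n}(x_n)=\pi_{i_n}(s)$.

Now $q_{x_n}\to q_x$, so some $q\in\bbQ$ is above $q_{x_n}$ for infinitely
many $n$. Let $F=h(q)$. For each such $n$ we have $F\subseteq Z_{x_n}$, and
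therefore
\[\pi_{i_n}(s)=\pi_{i_n}(x_n)\notin\pi_{i_n}[F].\]
Thus $s\notin F^*$. But $F^*$ is a Borel set coded in $\bV$, and it has
measure one by \ref{zeroone} applied in $\bV$. This contradicts the randomness
of $s$.
\end{proof}

\begin{corollary}[{\cite[4.9, 4.10]{RS06}}]
\label{ranquot}
\begin{enumerate}
\item The forcing notions $\bbR$, $\bbA$, $\bbR\times\bbR$, $\bbR\times\bbA$
and $\bbA\times\bbA$ are topologically sweet.
\item $\bbR$ forces that none of
\[\bbR^\bV,\qquad\bbA^\bV,\qquad(\bbR\times\bbR:\bbR),\qquad
(\bbR\times\bbA:\bbR)\]
is topologically sweet, or even has a topologically sweet dense subforcing.
(The quotients are taken over the first factor.)
\end{enumerate}
\end{corollary}

\begin{proof}
(1)\quad For $\bbR$ and $\bbA$ this is due to Stern \cite[1.3.3]{St}; here is
the argument. Take the topology of the separable pseudometric
$\mu(F\mathbin{\triangle}F')$ and make the condition $\can$ isolated. Let
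$F_n\to F\supseteq E$. If $E=\can$, then the sequence is eventually constant
and $E$ itself witnesses \ref{top}(ii). Otherwise, given $\varepsilon>0$,
choose a subsequence with $\sum_k\mu(F\setminus F_{n_k})<\varepsilon$. The
closed set $E\cap\bigcap_kF_{n_k}$ is within $\varepsilon$ of $E$, so for small
$\varepsilon$ it is a condition in the prescribed neighbourhood of $E$. For the
products, use the product topology and apply \ref{top}(ii) in one coordinate
after the other, passing to a subsequence in between.
\smallskip

\noindent (2)\quad Let $\bbQ$ be dense in one of the four forcing notions. In
the first two cases apply \ref{random} with $h$ the inclusion map. Each of the
two quotients contains $(\can,Z)$ for all $Z\in\bbA^\bV$, so in these cases
\ref{random} applies with $h$ the projection to the second coordinate.
\end{proof}

\begin{remark}
The proof of \ref{random} works in every extension of $\bV$ which contains a
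random real over $\bV$ and in which $\can\cap\bV$ is non-null. The second
assumption cannot be omitted. After collapsing $2^{\aleph_0}$ to $\aleph_0$,
the forcing notion $\bbR^\bV$ is countable, and the discrete topology makes it
topologically sweet.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BJ}
Tomek Bartoszy\'nski and Haim Judah.
\newblock {\em Set Theory: On the Structure of the Real Line}.
\newblock A K Peters, Wellesley, Massachusetts, 1995.

\bibitem{J}
Thomas Jech.
\newblock {\em Set Theory}.
\newblock Third millennium edition. Springer, Berlin, 2003.

\bibitem{RS04}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock Sweet \& sour and other flavours of ccc forcing notions.
\newblock {\em Archive for Mathematical Logic}, 43:583--663, 2004.
\newblock arXiv:math/9909115.

\bibitem{RS06}
Andrzej Ros{\l}anowski and Saharon Shelah.
\newblock How much sweetness is there in the universe?
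\newblock {\em Mathematical Logic Quarterly}, 52:71--86, 2006.
\newblock arXiv:math/0406612. Item numbers refer to the version dated
September 2004, with the introduction counted as Section 1.

\bibitem{Sh}
Saharon Shelah.
\newblock Can you take Solovay's inaccessible away?
\newblock {\em Israel Journal of Mathematics}, 48:1--47, 1984.

\bibitem{St}
Jacques Stern.
\newblock Regularity properties of definable sets of reals.
\newblock {\em Annals of Pure and Applied Logic}, 29:289--324, 1985.

\end{thebibliography}
\end{document}
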